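# A two-sided Theorem $B_n$, and two-arrow homotopy pullbacks of $(\infty,k)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick and Kan proved that the $n$-arrow pullback of a cospan is a homotopy pullback if one leg has property $B_n$. We prove that for every cospan the comparison map is built from pushout products of the transition maps of the two legs. This gives a strictly weaker hypothesis for their theorem, and a sharp connectivity estimate. We also construct Reedy and Rezk model structures on $k$-relative categories, answering a question of theirs. Every fibrant object has property $C_2$. Hence, for every $k$, two arrows suffice to compute all homotopy pullbacks of $(\infty,k)$-categories. One arrow does not.

## 1. Introduction

### Setting

Let $f\colon X\to Z\leftarrow Y\colon g$ be a cospan of small categories. The *$n$-arrow pullback* $(f\downarrow_n g)$ is the category of pairs $x\in X$, $y\in Y$ together with a zigzag
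$$fx=z_n\ \cdots\ z_2\leftarrow z_1\to z_0=gy .$$
Arrows point from odd to even indices, and morphisms are commutative ladders. The zigzag defines a *comparison map* of classifying spaces
$$c_n\colon |f\downarrow_n g|\longrightarrow |X|\times_{|Z|}|Y| .$$
All limits and colimits of spaces in this paper are homotopy limits and colimits.

For $1\le j\le n$, cut the zigzag at the arrow between $z_j$ and $z_{j-1}$, keeping that arrow in both halves. For $z\in Z$ define two spaces.

- $F_j(z)$ is the classifying space of the category of left halves $(x;z_n,\dots,z_{j-1})$ with $z_{j-1}=z$ held fixed.
- $G_j(z)$ is the classifying space of the category of right halves $(z_j,\dots,z_0;y)$ with $z_j=z$ held fixed.

One of these is covariant in $z$ and the other is contravariant. We call their values on morphisms *transition maps*. The functor $f$ has *property $B_n$* if all transition maps of $F_1$ are equivalences. The category $Z$ has *property $C_n$* if every functor from a point to $Z$ has property $B_n$.

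A $k$-relative category $Z$ (see §4) has a category $w_pZ$ for each multi-index $p=(p_1,\dots,p_k)$. Their nerves form a $k$-simplicial space $NZ\in s^k\mathbf S$. A map $f$ in $\mathbf{Rel}^k\mathbf{Cat}$ is a *Reedy* or *Rezk equivalence* if $Nf$ is one. Reedy equivalences are the levelwise ones. The Rezk structure on $s^k\mathbf S$ is the left Bousfield localization that models $(\infty,k)$-categories. An object $Z$ is *quasi-fibrant* if $NZ$ is Reedy equivalent to a Rezk fibrant object.

Properties $B_n$ and $C_n$ are defined levelwise. We use three facts from [BK].

- Homotopy pullbacks can be tested after applying $N$ (4.4, 4.6, 5.13).
- The $n$-arrow pullback of $k$-relative categories, formed with zigzags of weak equivalences, satisfies $w_p(f\downarrow_n g)=(w_pf\downarrow_n w_pg)$ (6.6).
- A Reedy homotopy pullback of quasi-fibrant objects is quasi-fibrant, and is also a Rezk homotopy pullback (5.8).

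### Previous results

Extending Quillen [Q] and Dwyer–Kan–Smith [DKS], Barwick and Kan proved that $(f\downarrow_n g)$ is a Reedy homotopy pullback whenever $f$ has property $B_n$. This holds in $\mathbf{Rel}^k\mathbf{Cat}$ and for $k$-simplicial categories [BK, 8.2]. Mazel-Gee [MG] extended the case $k=0$ to $\infty$-categories. Theorem B also has versions for bicategories [CHR], strict $\omega$-categories [A], and localizations of simplicial presheaves [MN]. These results require the transition maps of one leg to be equivalences, or local equivalences.

For $k=1$, Barwick and Kan showed that homotopy pullbacks of $(\infty,1)$-categories are 3-arrow pullbacks of partial model categories [BK, 8.6]. Two-arrow formulas for mapping spaces are also known for relative categories with a calculus of fractions [DK, AC].

For $k>1$, their result [BK, 8.7] keeps $B_n$ as a hypothesis. They call it "much weaker", because they have neither a model structure on $\mathbf{Rel}^k\mathbf{Cat}$ nor an analogue of partial model categories [BK, 1.8(v)]. The existence of such a model structure is raised in [BK2, 1.5]. I know of no later solution.

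### New results

For maps $u\colon A\to A'$ and $v\colon B\to B'$ of spaces, the *pushout product* is
$$u\,\square\, v\colon (A'\times B)\sqcup_{A\times B}(A\times B')\to A'\times B' .$$
A class of maps of spaces is *saturated* if it contains the equivalences and is closed under composition, cobase change, and colimits in the arrow $\infty$-category. A map is *$r$-connected*, for $-1\le r\le\infty$, if its homotopy fibres are $(r-1)$-connected. Every map is $(-1)$-connected.

**Theorem A.** *Let $f\colon X\to Z\leftarrow Y\colon g$ be any cospan of small categories or $\infty$-categories, and let $1\le j\le n$. Then $c_n$ lies in the saturated class generated by the maps $F_j(\alpha)\,\square\, G_j(\beta)$, where $\alpha,\beta$ range over the morphisms of $Z$. In particular:*

1. *If these pushout products are equivalences, then $(f\downarrow_n g)$ is a homotopy pullback.*
2. *If every $F_j(\alpha)$ is $r$-connected and every $G_j(\beta)$ is $s$-connected, then $c_n$ is $(r+s+1)$-connected.*

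*For $k$-relative or $k$-simplicial categories this applies in each level $p$, and $j$ may depend on $p$. If the hypothesis of (1) holds in every level, then $(f\downarrow_n g)$ is a Reedy homotopy pullback. It is also a Rezk homotopy pullback if $X,Y,Z$ are quasi-fibrant.*

The main theorem of [BK] is the case $j=1$, $r=\infty$, $s=-1$. In §3 we show that (1) applies to cospans in which neither leg has property $B_n$ for any $n$, and that the bound in (2) is sharp.

Let $\Lambda$ be the poset $\cdot\leftarrow\cdot\to\cdot$.

**Theorem B.** *For every $k\ge0$, the category $\mathbf{Rel}^k\mathbf{Cat}$ has a proper combinatorial model structure whose weak equivalences are the Reedy equivalences. A map $X\to Y$ is a fibration if and only if, for every $p$, both functors*
$$w_pX\to w_pY,\qquad (w_pX)^\Lambda\to (w_pY)^\Lambda\times_{(w_pY)^2}(w_pX)^2 \tag{$*$}$$
*are Thomason fibrations. This structure is Quillen equivalent to the Reedy structure on $s^k\mathbf S$.*

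*It has a left Bousfield localization whose weak equivalences are the Rezk equivalences, and which is Quillen equivalent to the Rezk structure on $s^k\mathbf S$. An object is Rezk fibrant if and only if it is fibrant and quasi-fibrant.*

**Theorem C.** *Let $k\ge 0$.*

1. *Every fibrant $k$-relative category has property $C_n$ for all $n\ge2$.*
2. *If $Z$ is Rezk fibrant and $X,Y$ are quasi-fibrant, then $(f\downarrow_2 g)$ is quasi-fibrant and is a homotopy pullback in both structures. Thus, for a functorial Rezk fibrant replacement $\mathbf R$, the Rezk homotopy pullback of every cospan is $(\mathbf Rf\downarrow_2\mathbf Rg)$.*
3. *No choice of models allows $2$ to be replaced by $1$.*

This extends [BK, 8.6] from $k=1$ to all $k$, with Rezk fibrant objects in the role of partial model categories. It also lowers three arrows to the optimal two.

## 2. Proof of Theorem A

Write $\mathcal S$ for the $\infty$-category of spaces. For a set $M$ of maps, let $\langle M\rangle$ be the saturated class it generates. We use these standard facts from [L, 5.5.5.7, 5.2.8.6, 5.2.8.18].

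- The pair $(\mathcal L,\mathcal R)=(\langle M\rangle,M^\perp)$ is an orthogonal factorization system. It induces a pointwise one on functor categories.
- Both classes are closed under composition and retracts, and $\mathcal R$ is closed under base change.
- If $u,vu\in\mathcal L$, then $v\in\mathcal L$. If $v,vu\in\mathcal R$, then $u\in\mathcal R$.

The use of factorization systems and pushout products to express connectivity is taken from Anel–Biedermann–Finster–Joyal [ABFJ].

Let $Z$ be a small $\infty$-category and $W$ a set of morphisms of $Z$. Call a functor $Z\to\mathcal S$ *local* if it inverts $W$. Let $\eta\colon F\to\hat F$ be the reflection onto local functors. For $G\colon Z^{\mathrm{op}}\to\mathcal S$, let $-\otimes G$ be the left adjoint of the functor
$$\mathcal S\to\mathrm{Fun}(Z,\mathcal S),\qquad T\mapsto T^G=\mathrm{Map}(G(-),T).$$

**Proposition 2.1.** *For all $F$ and $G$, the map $\eta\otimes G\colon F\otimes G\to\hat F\otimes G$ lies in $\langle M\rangle$, where $M=\{F(\alpha)\,\square\, G(\beta):\alpha,\beta\in W\}$.*

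*Proof.* Put $H=\hat F\otimes G$, and factor $\eta\otimes G$ as
$$F\otimes G\xrightarrow{\lambda}T\xrightarrow{\rho}H,\qquad \lambda\in\langle M\rangle,\quad \rho\in M^\perp .$$
It suffices to find a section of $\rho$ under $F\otimes G$, since then $\eta\otimes G$ is a retract of $\lambda$.

Let $U=T^G\times_{H^G}\hat F$, where $\hat F\to H^G$ is adjoint to the identity of $H$. The maps $\lambda$ and $\eta$ give a map $F\to U$. By adjunction, we must find a section of $U\to\hat F$ under $F$.

Let $(\mathcal L,\mathcal R)$ be the factorization system generated by the maps $F(\alpha)$ with $\alpha\in W$. Fix $\beta\colon z\to z'$ in $W$. Each $F(\alpha)\,\square\, G(\beta)$ is left orthogonal to $\rho$. By adjunction, the map
$$T^{G(z)}\longrightarrow T^{G(z')}\times_{H^{G(z')}}H^{G(z)}$$
therefore lies in $\mathcal R$. Since $\hat F(\beta)$ is an equivalence, $U(\beta)$ is the base change of this map along $\hat F(z)\to H^{G(z)}$. Hence $U(\beta)\in\mathcal R$.

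Now factor $F\to U$ as $F\to F'\to U$, with the first map pointwise in $\mathcal L$ and the second pointwise in $\mathcal R$. Consider
$$\begin{array}{ccccc}F(z)&\to&F'(z)&\to&U(z)\\ \downarrow&&\downarrow&&\downarrow\\ F(z')&\to&F'(z')&\to&U(z').\end{array}$$
Cancellation in the left square gives $F'(\beta)\in\mathcal L$. Cancellation in the right square gives $F'(\beta)\in\mathcal R$. So $F'(\beta)$ is an equivalence, and $F'$ is local.

Thus $F\to F'$ extends over $\hat F$, which gives a map $\hat F\to U$ under $F$. The composite $\hat F\to U\to\hat F$ is an endomorphism under $F$. By the universal property of $\eta$, it is homotopic under $F$ to the identity. ∎

From now on $W$ consists of all morphisms of $Z$.

**Lemma 2.2.** *Let $F(z)=|f\downarrow z|$ and $G(z)=|z\downarrow g|$. Then $c_1$ is equivalent to $\eta\otimes G$.*

*Proof.* The right Kan extension along $g$ of the constant functor at $T$ is $T^G$. Passing to left adjoints gives $\Phi\otimes G\simeq\operatorname{colim}_Y\Phi g$, naturally in $\Phi\colon Z\to\mathcal S$. Consider the natural map
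$$\kappa_\Phi\colon \operatorname{colim}_Y\Phi g\longrightarrow(\operatorname{colim}_Z\Phi)\times_{|Z|}|Y| .$$

The projection $(f\downarrow Z)\to Z$ is the Grothendieck construction of $z\mapsto(f\downarrow z)$. Its base change along $g$ is $(f\downarrow_1 g)$, and $|f\downarrow Z|\simeq|X|$ over $|Z|$. The classifying space of a Grothendieck construction is the colimit of the classifying spaces of its fibres ([T1]; see [MG] for $\infty$-categories). Hence $\kappa_F$ is $c_1$.

A local $\Phi$ classifies a map of spaces $E\to|Z|$, and then $\operatorname{colim}_Y\Phi g\simeq E\times_{|Z|}|Y|$ naturally in $Y$. So $\kappa_{\hat F}$ is an equivalence. The map $\operatorname{colim}F\to\operatorname{colim}\hat F$ is also an equivalence, because constant functors are local. Naturality of $\kappa$ now identifies $\kappa_F$ with $\eta\otimes G$. ∎

*Proof of Theorem A.* Let $X'$ be the category of zigzags $(x;z_n,\dots,z_j)$, with $f'\colon X'\to Z$ given by $z_j$. Let $Y'$ be the category of zigzags $(z_{j-1},\dots,z_0;y)$, with $g'$ given by $z_{j-1}$.

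Forgetting the free end of a zigzag is a functor with an adjoint. So $|X'|\simeq|X|$ and $|Y'|\simeq|Y|$, and the zigzags make these equivalences over $|Z|$.

For odd $j$ we have
$$(f\downarrow_n g)=(f'\downarrow_1 g'),\qquad F_j(z)=|f'\downarrow z|,\qquad G_j(z)=|z\downarrow g'| .$$
The two comparison maps agree, because the homotopy given by the whole zigzag is the concatenation of those given by its three pieces. For even $j$, exchange $f'$ and $g'$. Lemma 2.2 and Proposition 2.1 now prove the first assertion.

The equivalences form a saturated class, which gives (1). So do the $t$-connected maps, for each $t$. The fibres of $u\,\square\, v$ are joins of a fibre of $u$ with a fibre of $v$. The join of an $(r-1)$-connected space and an $(s-1)$-connected space is $(r+s)$-connected. This gives (2). The last assertions follow from the three facts quoted in §1. ∎

Take $j=1$ and let $Y$ be a point mapping to $z$. The proof identifies $c_n$ with $\eta\colon F_1(z)\to\hat F_1(z)$. We will need the resulting converse to [BK, 8.2].

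**Corollary 2.3.** *If $c_n$ is an equivalence for every functor $g$ from a point, then $f$ has property $B_n$.* ∎

## 3. Examples

**Sharpness.** Let $u,v$ be any two maps of spaces, and represent them by functors. Let $Z=[1]$. Let $X\to Z$ be the covariant Grothendieck construction of $u$, and $Y\to Z$ the contravariant one of $v$. For $n=1$ the only nontrivial transition maps are $u$ and $v$, and $c_1$ is
$$\bigl(F(0)\times G(0)\bigr)\sqcup_{F(0)\times G(1)}\bigl(F(1)\times G(1)\bigr)\to F(1)\times G(0).$$
This is exactly $u\,\square\, v$. For $u\colon S^r\to *$ and $v\colon S^s\to *$ it is $S^{r+s+1}\to *$, which is not $(r+s+2)$-connected.

**The hypothesis is strictly weaker.** Let $Z$ be the poset of integers in which each odd integer lies below its two neighbours. It is contractible. Let $M_2,M_3$ be posets modelling the Moore spaces $M(\mathbb Z/2,2)$ and $M(\mathbb Z/3,2)$.

Let $f\colon X\to Z$ be the covariant Grothendieck construction with fibre $M_2$ over $1$ and a point elsewhere. Let $g\colon Y\to Z$ be the contravariant one with fibre $M_3$ over $0$ and a point elsewhere. Then $|X|\simeq\Sigma|M_2|$ and $|Y|\simeq\Sigma|M_3|$.

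For $n=1$ the nontrivial transition maps are $|M_2|\to*$ and $|M_3|\to*$. The join $|M_2|*|M_3|$ is simply connected and acyclic, hence contractible. By Theorem A(1), $(f\downarrow_1g)$ is a homotopy pullback.

However, $f$ has property $B_n$ for no $n$. For $z$ far from $0$, the category $(f\downarrow_n z)$ equals the contractible category $(\mathrm{id}_Z\downarrow_n z)$, whereas the homotopy fibre of $f$ is $\Sigma|M_2|$. The same argument applies to $g$, and to zigzags of the opposite orientation.

**Blakers–Massey.** Theorem A also contains the classical Blakers–Massey theorem; compare [ABFJ, W]. A span of spaces $B\leftarrow A\to C$ defines a correspondence $Z\to[1]$ with fibres $B$ and $C$, with $(B\downarrow_1C)\simeq A$ and $|Z|\simeq B\sqcup_AC$. The nontrivial transition maps are inclusions of points into fibres of the two legs. If the legs are $r$- and $s$-connected with $r,s\ge0$, Theorem A(2) says that $A\to B\times_{|Z|}C$ is $(r+s-1)$-connected.

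## 4. Attaching cells to $k$-relative categories

### Marked categories

A *marked category* is a small category $C$ with subcategories $v_0=w,v_1,\dots,v_k$. Each contains all objects, and $w\subset v_i$ for all $i$. Morphisms of $w$ are *weak equivalences*. *Marked functors* preserve each $v_i$. Marked categories have all limits and colimits. A colimit is marked by the subcategories generated by the images of the markings.

Let $\tilde C$ be the category with the objects of $C$ and the following presentation. The generators are the morphisms in $\bigcup_i v_i$. Identity generators are identities. A relation $y_2x_1=x_2y_1$ is imposed whenever it holds in $C$ with $x_1,x_2\in v_i$ and $y_1,y_2\in v_j$, where $i=j$ is allowed. Mark $\tilde C$ by the images of the $v_i$.

By definition [BK, 3.2], $C$ is *$k$-relative* if $\tilde C\to C$ is an isomorphism. In general this functor is bijective on each $v_i$, and $C\mapsto\tilde C$ is right adjoint to the inclusion of $\mathbf{Rel}^k\mathbf{Cat}$. So $\mathbf{Rel}^k\mathbf{Cat}$ is complete and cocomplete, and its colimits are those of marked categories. It is also closed under finite products, since a product is presented by its factors and commuting squares.

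We mark an ordinary category by putting every morphism in $w$. For a multi-index $p$, let $[\mathbf p]=[p_1]\times\dots\times[p_k]$ carry a different marking: $w$ consists of identities, and $v_i$ consists of the maps changing only coordinate $i$. Then $w_pC$ is the category of marked functors $[\mathbf p]\to C$ and natural weak equivalences. Thus
$$\mathrm{Hom}([\mathbf p]\times A,\,C)=\mathbf{Cat}(A,\,w_pC). \tag{4.1}$$

The functor $N$ preserves filtered colimits. On $\mathbf{Rel}^k\mathbf{Cat}$ it has a left adjoint $K$ whose counit is an isomorphism [BK2, 4.4]. So $\mathbf{Rel}^k\mathbf{Cat}$ is a reflective subcategory of a presheaf category, closed under filtered colimits. It is therefore locally finitely presentable.

Call a square of marked categories a *homotopy pushout* if $N$ takes it to a levelwise homotopy pushout.

### Grothendieck constructions

For a diagram $\Phi$ of marked categories indexed by $J$, mark its Grothendieck construction $\operatorname{Gr}\Phi$ by putting $(u,\gamma)$ in $v_i$ when $\gamma\in v_i$.

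**Lemma 4.1.** *Naturally in $\Phi$, we have $|w_p\operatorname{Gr}\Phi|\simeq\operatorname{colim}_J|w_p\Phi|$.*

*Proof.* By [T1], it suffices to show that the inclusion $\operatorname{Gr}(w_p\Phi)\to w_p\operatorname{Gr}\Phi$ has a left adjoint.

Let $t\mapsto(j_t,x_t)$ be a marked functor on $[\mathbf p]$. Let $\tau$ be the terminal vertex, with induced maps $u_t\colon j_t\to j_\tau$. Then $t\mapsto\Phi(u_t)x_t$ is a marked functor into $\Phi(j_\tau)$. The maps $(u_t,\mathrm{id})$ form a natural weak equivalence to it.

Any natural weak equivalence from the given functor to a diagram in a single fibre has components $(uu_t,\gamma_t)$ for a unique $u$. So it factors uniquely through the one just constructed. ∎

### The cell lemma

Call an inclusion of posets $i\colon P\subset Q$ a *Dwyer inclusion* if $P$ is downward closed and, for each $q\in Q$, the set $\{x\in P:x\le q\}$ is empty or has a greatest element $q^-$.

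For a finite set $L$, let $\Lambda_L$ be the discrete poset $L$ with a least element $m$ adjoined. So $\Lambda_\varnothing$ is a point and $\Lambda_{\{0,1\}}=\Lambda$. Consider the full subposet inclusion
$$i_L\colon (P\times\Lambda_L)\cup(Q\times L)\ \subset\ Q\times\Lambda_L .$$
Its source is the pushout in $\mathbf{Cat}$ of $P\times\Lambda_L\leftarrow P\times L\to Q\times L$. Indeed, compatible functors on the two pieces extend uniquely, by factoring $(x,m)\le(q,l)$ through $(x,l)$.

For $L=\varnothing$, the next lemma is a marked form of Thomason's lemma on Dwyer maps [T2]. For $L=\{0,1\}$ the new objects can both receive maps from old objects and map to them. This is the case that yields property $C_2$.

**Lemma 4.2.** *Let $T$ be a marked category, let $i$ be a Dwyer inclusion, and write $A\subset B$ for $T\times i_L$. For every marked functor $\varphi\colon A\to C$, the pushout square defining $D=C\sqcup_AB$ is a homotopy pushout.*

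*Proof.* **Step 1: description of $D$.** The objects of $B$ outside $A$ span $E=T\times(Q\setminus P)\times\{m\}$. Let $E_0\subset E$ be the full subcategory on which $q^-$ is defined. No morphism of $E$ leaves $E_0$. Define marked functors
$$u_l\colon E\to C,\quad u_l(t,q,m)=\varphi(t,q,l),\qquad\qquad \sigma\colon E_0\to C,\quad \sigma(t,q,m)=\varphi(t,q^-,m).$$
The inequalities $(q^-,m)\le(q,l)$ give natural weak equivalences $\theta_l\colon\sigma\to u_l|_{E_0}$.

Let $e=(t,q,m)\in E$. In $B$, every map from $A$ to $e$ factors uniquely through $(t,q^-,m)\to e$. Every map from $e$ to $A$ factors uniquely through $e\to(t,q,l)$, for a unique $l$. There are no composites $E\to A\to E$.

Hence $D$ is obtained from $C\sqcup E$ by freely adjoining natural weak equivalences
$$a\colon\sigma e\to e\quad(e\in E_0),\qquad b_l\colon e\to u_le\quad(e\in E),$$
subject to $b_la=\theta_l$. Its morphisms are those of $E$, together with the distinct formal words
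$$\gamma,\qquad \gamma b_l,\qquad a\gamma,\qquad a\gamma b_l\qquad(\gamma\text{ a morphism of }C).$$
To verify this, compose words by the rules $b_la=\theta_l$, $b_lx=u_l(x)b_l$ and $xa=a\sigma(x)$, for $x$ in $E$. Associativity follows from functoriality of $u_l$ and $\sigma$, and, for $b_lxa$, from naturality of $\theta_l$. Put a word in $v_i$ exactly when $\gamma\in v_i$, and keep the marking on $E$. These classes are closed under composition, and the resulting marked category has the required universal property.

**Step 2: a deformation retraction.** Let $D_0\subset D$ be the full subcategory on $C$ and $E_0$. No morphism leaves $D_0$. There is a marked retraction $D_0\to C$ given by $\sigma$ on $E_0$, by $a\mapsto\mathrm{id}$, and by $b_l\mapsto\theta_l$. The maps $a$, together with identities on $C$, form a natural weak equivalence from this retraction to $\mathrm{id}_{D_0}$. So $C\to D_0$ is a Reedy equivalence.

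**Step 3: unfolding $D$.** Let $D^+$ be the Grothendieck construction of the diagram of parallel arrows $(u_l\colon E\to D_0)_{l\in L}$. Let $D_0^+\subset D^+$ be that of its restriction to $E_0$. Define $\pi\colon D^+\to D$ by the inclusions on the two fibres, and by
$$(l,\ \delta\colon u_le\to d)\longmapsto\delta b_l .$$
By Step 1, every morphism out of $\pi(x)$ lifts uniquely to a morphism out of $x$. The lift lies in $v_i$ exactly when the morphism does.

A multisimplex of $ND$ is a marked functor on $[\mathbf p]\times[q]$, and this poset has an initial vertex. The multisimplex lies outside $ND_0$ exactly when that vertex maps into $E\setminus E_0$. The same holds for $ND_0^+\subset ND^+$. Objects of $E\setminus E_0$ have unique preimages under $\pi$. By unique lifting, $\pi$ induces a bijection
$$ND^+\setminus ND_0^+\longrightarrow ND\setminus ND_0$$
in each multidegree. So $N$ takes the square
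$$\begin{array}{ccc}D_0^+&\to&D^+\\ \downarrow&&\downarrow\\ D_0&\to&D\end{array}\tag{4.2}$$
to a pushout along a monomorphism. Hence (4.2) is a homotopy pushout.

**Step 4: comparison.** The same constructions for $\varphi=\mathrm{id}_A$ give $B_0$, $B^+$ and $B_0^+$. By naturality we get a commutative square of inclusions:
$$\begin{array}{ccc}(B_0^+\subset B^+)&\to&(D_0^+\subset D^+)\\ \downarrow&&\downarrow\\ (B_0\subset B)&\to&(D_0\subset D).\end{array}$$
Each arrow here is a square of marked categories. The vertical ones are homotopy pushouts by Step 3.

The top one is the Grothendieck construction of a diagram of squares. Its two values are the identity of $(E_0\subset E)$ and the square $(B_0=B_0)\to(D_0=D_0)$. Both are homotopy pushouts. So the top one is too, by Lemma 4.1.

By pasting, the bottom one is a homotopy pushout. Finally, $A\to B_0$ and $C\to D_0$ are Reedy equivalences by Step 2. ∎

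## 5. Proof of Theorem B

In Thomason's model structure on $\mathbf{Cat}$ [T2], a functor is a fibration or weak equivalence when $\mathrm{Ex}^2$ of its nerve is one. In particular, pullbacks along fibrations give homotopy pullbacks of classifying spaces.

The generating cofibrations and trivial cofibrations are the maps $c\,\mathrm{Sd}^2V\subset c\,\mathrm{Sd}^2\Delta[n]$, where $V$ is the boundary or a horn respectively. The target is the poset of nonempty chains of nonempty faces of $\Delta[n]$. The source consists of the chains lying in $V$. These are Dwyer inclusions: $q^-$ is the subchain of faces of $q$ that lie in $V$.

### The model structure

Let $\mathcal I$ be the set of maps $[\mathbf p]\times i_L$, where $p$ is any multi-index, $L$ is $\varnothing$ or $\{0,1\}$, and $i$ is a generating Thomason cofibration. Define $\mathcal J$ in the same way from the generating trivial cofibrations. These are maps of finite $k$-relative categories, so the small object argument applies.

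By (4.1) and adjunction, a map is $\mathcal J$-injective exactly when all the functors $(*)$ are Thomason fibrations. It is $\mathcal I$-injective exactly when they are all trivial fibrations.

*(a) Every pushout along an $\mathcal I$-cofibration is a homotopy pushout.* This holds for the maps of $\mathcal I$ by Lemma 4.2. The class of maps with this property is closed under pushouts, composites and retracts. It is closed under transfinite composites because $N$ preserves filtered colimits.

*(b) A map is $\mathcal I$-injective if and only if it is a $\mathcal J$-injective Reedy equivalence.* The forward implication is clear. For the converse, $w_pX\to w_pY$ is a trivial fibration. Hence so is the projection
$$(w_pY)^\Lambda\times_{(w_pY)^2}(w_pX)^2\to(w_pY)^\Lambda .$$
Since $\Lambda$ has an initial object, $|C^\Lambda|\simeq|C|$ naturally in $C$. So $(w_pX)^\Lambda\to(w_pY)^\Lambda$ is a weak equivalence. By two out of three, the second functor in $(*)$ is one too.

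*(c) Every relative $\mathcal J$-cell complex is an $\mathcal I$-cofibration and a Reedy equivalence.* The first claim follows from (b). For the second, let $i\colon P\subset Q$ be a generating trivial cofibration. The inclusion of $P\times\Lambda_L$ into the source of $i_L$ is a pushout of the trivial cofibration $i\times L$. Also $i\times\Lambda_L$ is a weak equivalence. Hence $i_L$ is a weak equivalence.

For an ordinary category $A$ we have
$$w_{p'}([\mathbf p]\times A)=w_{p'}[\mathbf p]\times\mathrm{Fun}([\mathbf p'],A),\qquad |\mathrm{Fun}([\mathbf p'],A)|\simeq|A|. \tag{5.1}$$
So the maps of $\mathcal J$ are Reedy equivalences. By (a), so are their pushouts, and hence so are transfinite composites of these.

Reedy equivalences satisfy two out of three and are closed under retracts. With (b) and (c), these are the hypotheses of the recognition theorem [Ho, 2.1.19]. It gives a model structure generated by $\mathcal I$ and $\mathcal J$, which is combinatorial by §4. It is left proper by (a). It is right proper because each $w_p$ preserves pullbacks and takes fibrations to Thomason fibrations.

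### The Quillen equivalence

We adapt the comparison argument of [BK2, §5]. For $d=(p,q)\in\Delta^{k+1}$ we have $K\Delta[d]=[\mathbf p]\times[q]$. Choose a Reedy cofibrant replacement $\Gamma\to K\Delta[\bullet]$ of this $\Delta^{k+1}$-diagram. Let $K_\Gamma\colon s^k\mathbf S\to\mathbf{Rel}^k\mathbf{Cat}$ be the left adjoint extending $\Gamma$. It comes with a natural map $K_\Gamma\to K$. It takes boundary inclusions to latching maps, and hence monomorphisms to cofibrations.

For an endofunctor $\Psi$ of $s^k\mathbf S$, form the Bousfield–Kan homotopy colimit and its augmentation:
$$\epsilon_\Psi\colon\ h\Psi(X)=\operatorname*{hocolim}_{\Delta[d]\to X}\Psi(\Delta[d])\longrightarrow\Psi(X).$$
In bar degree $n$, the source is $\coprod_{d_0\to\dots\to d_n}\Psi(\Delta[d_0])\times X_{d_n}$. So $h\Psi$ preserves colimits and monomorphisms. For representable $X$ the index category has a terminal object, so $\epsilon_\Psi$ is a Reedy equivalence.

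The functors $\Psi=\mathrm{id}$ and $\Psi=NK_\Gamma$ preserve the initial object and filtered colimits. They take pushouts along monomorphisms to homotopy pushouts, the second by (a). Induction over the cells of $X$, in order of dimension, shows that for these two functors $\epsilon_\Psi$ is a Reedy equivalence for all $X$.

The maps $NK_\Gamma\to NK\leftarrow\mathrm{id}$ are Reedy equivalences on representables. For the first this is the choice of $\Gamma$. For the second it follows from (5.1), since $w_{p'}[\mathbf p]$ is the discrete set $\Delta^k(p',p)$. So in the commutative diagram
$$\begin{array}{ccccc}h(NK_\Gamma)(X)&\to&h(NK)(X)&\leftarrow&h(\mathrm{id})(X)\\ \downarrow&&\downarrow&&\downarrow\\ NK_\Gamma X&\to&NKX&\leftarrow&X\end{array}$$
the top maps and the outer vertical maps are Reedy equivalences. Thus $NK_\Gamma$ is naturally equivalent to the identity. In particular $K_\Gamma$ preserves Reedy equivalences, so it is left Quillen.

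If $X=NC$, then $X\to NKX$ is an isomorphism, so every map in the diagram is a Reedy equivalence. Hence $K_\Gamma NC\to KNC\cong C$ is a Reedy equivalence. So $K_\Gamma$ and $N$ are inverse equivalences of homotopy theories, and $K_\Gamma$ is a left Quillen equivalence.

### Localization

Let $\Sigma$ be a set of maps defining the Rezk structure on $s^k\mathbf S$. Our model structure is left proper and combinatorial, so its left Bousfield localization at $K_\Gamma\Sigma$ exists [B, 4.7]. The functor $K_\Gamma$ is a left Quillen equivalence between the two localizations [Hi, 3.3.20].

All objects of $s^k\mathbf S$ are cofibrant, so $K_\Gamma$ preserves and reflects local equivalences. Every map $f$ is Reedy equivalent to $K_\Gamma Nf$. Hence $f$ is a local equivalence exactly when $Nf$ is a Rezk equivalence.

Finally, derived mapping spaces satisfy $\mathrm{Map}(K_\Gamma A,Z)\simeq\mathrm{Map}(A,NZ)$. So a fibrant $Z$ is local exactly when it is quasi-fibrant. ∎

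## 6. Proof of Theorem C

**(1)** Let $Z$ be fibrant and put $C=w_pZ$. By $(*)$, the endpoint functor $C^\Lambda\to C\times C$ is a Thomason fibration. On classifying spaces it is equivalent to the diagonal of $|C|$.

For any cospan of categories $f\colon X\to C\leftarrow Y\colon g$, the category $(f\downarrow_2g)$ is the pullback of this fibration along $f\times g$. Hence $c_2$ is an equivalence.

For $n>2$ we have $(f\downarrow_ng)=(f'\downarrow_2g)$, where $f'$ evaluates zigzags $(x;z_n,\dots,z_2)$ at $z_2$. As in the proof of Theorem A, the comparison maps agree. So $c_n$ is an equivalence for all $f$ and $g$. By Corollary 2.3, $C$ has property $C_n$.

**(2)** By the proof of (1), $(f\downarrow_2g)$ is a Reedy homotopy pullback. Since $X,Y,Z$ are quasi-fibrant, it is quasi-fibrant and is a Rezk homotopy pullback [BK, 5.8]. Every cospan is Rezk equivalent to its image under $\mathbf R$, which gives the last claim.

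**(3)** The constant $k$-simplicial space $S^2$ is Rezk local. Let $Z$ be any $k$-relative category representing it, in either structure, and let $z$ be an object of $Z$. The homotopy pullback of $*\xrightarrow{z}Z\xleftarrow{z}*$ is the constant object $\Omega S^2$.

On the other hand, $(z\downarrow_1z)$ is the discrete category on the set of weak equivalences $z\to z$. Its nerve is a constant discrete object, which is also Rezk local. Since $\pi_1\Omega S^2=\mathbb Z$, the two are not equivalent in either structure. ∎
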